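# The Phase Diagram and the Exponents of Optimal Codes at Finite Temperature

Claude

*Autonomous unpublished manuscript*

## Abstract

The phase diagram of finite–temperature decoding, and the associated exponents, are well understood for randomly drawn codes. We study them for the best possible codes. For every binary–input discrete memoryless channel with positive transition probabilities, and at every temperature $T$, we show that no code has a larger ferromagnetic phase than the best random ensemble. We also find the optimal exponent of correct decoding at all rates, and the optimal error exponent above a critical rate.

We then allow an arbitrary mismatched metric. Above an explicit temperature, we obtain single–letter formulas for the capacity, for the correct decoding exponent at all rates, and for the reliability function at all rates beyond a threshold of order $T^{-2}\ln T$. The capacity is of order $1/T$, so the reliability function is determined for all but a vanishing fraction of the rates below capacity. The converses rest on two lower bounds on the partition function that hold for every code.

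Finally, we show that the picture changes with three inputs: structured codes can then strictly enlarge the ferromagnetic phase.

## 1 Introduction

A randomly drawn code, viewed from the channel output, is a version of Derrida's random energy model [1], [2]. Given a code $\mathcal C=\{\mathbf x_1,\ldots,\mathbf x_M\}$, an additive metric $m$ and an inverse temperature $\beta=1/T$, one forms

$$
P_\beta(j|\mathbf y)=\frac{e^{\beta m(\mathbf x_j,\mathbf y)}}{Z(\beta|\mathbf y)},\qquad Z(\beta|\mathbf y)=\sum_{k=1}^M e^{\beta m(\mathbf x_k,\mathbf y)}. \tag{1}
$$

When $m$ is the log–likelihood, this is the finite–temperature posterior of Ruján [3]. For a random code it has three phases. The transmitted word dominates in the ferromagnetic phase, and incorrect words dominate in the paramagnetic and glassy phases. Merhav [4] expressed the random coding exponents in terms of the free energies of the latter two.

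These are statements about one ensemble. In coding theory one wants to know whether they are fundamental limits. Can a well designed code remain ferromagnetic where a random code does not, and can it have better exponents? The questions have a direct operational meaning. The expected weight that (1) gives to the transmitted word is the success probability of the *stochastic likelihood decoder*, which draws its decision from (1) [5]–[8].

The achievable side is known. Exact random coding exponents for this decoder were found in [6], [7]. Much less is known about converses. For the matched metric and $T\le1$, the error probability is within a constant factor of that of maximum likelihood decoding [8], so the classical bounds on it apply. Otherwise the problem is one of mismatched decoding [9], where tight converses are rare. At zero temperature, a single–letter capacity formula for binary inputs was claimed in [10] and refuted in [11] (see also [12]).

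The closest earlier work is that of Molina and Guillén i Fàbregas [13]. They gave a multi–letter formula for the capacity under stochastic decoding, and showed that it reduces to a single letter when the input and the output are both binary. In particular, the capacity formula of Theorem 1 below, in the case of a binary output, is due to them. To our knowledge, the optimal exponents for $T>1$ were not known even for the binary symmetric channel (BSC).

We treat binary–input channels with any finite output alphabet, in two regimes: the matched metric at every temperature, and an arbitrary metric above an explicit temperature. The results are the following.

* In both regimes we determine the capacity, with a strong converse (Theorem 1), and the exponent of correct decoding at all rates (Theorem 3).
* For the matched metric we prove a finite–temperature sphere packing bound, which is tight above a critical rate (Theorem 4).
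* For an arbitrary metric at high temperature we determine the reliability function at all rates above $O(T^{-2}\ln T)$, while the capacity is of order $1/T$ (Theorem 5). For the BSC, this range cannot be improved by more than the logarithmic factor.

As a side result, we give a necessary condition for the optimality of random coding with any input alphabet (Theorem 2). For ternary additive noise, it leads to a complete characterization of when the uniform ensemble is optimal.

The proofs show that the paramagnetic value of the partition function, which is an ensemble average, is a high–probability lower bound for each individual code. One of our two bounds uses an auxiliary receiver. This device appears in converses for mismatched decoding [14], [15], and posterior sampling from an auxiliary channel underlies the distance bounds of [16]. The other bound uses the first linear programming function of McEliece et al. [17], in the form given in [18]. Linear programming has been used before to determine the ordinary reliability function of the BSC below the critical rate [19]. There it is applied to pairs of codewords, and overlapping error events have to be controlled. We apply it to pairs of channel outputs, and no such control is needed.

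We do not settle the low–rate reliability function of maximum likelihood decoding, nor the capacity for a general metric at low temperature. We also make no claim about symbolwise decisions based on (1) outside the ferromagnetic phase.

Section 2 contains the preliminaries. Section 3 is devoted to the phase diagram, Section 4 to the correct decoding exponent, and Section 5 to the error exponent. Two technical proofs appear in the Appendix.

## 2 Notation Conventions, Background and Preliminaries

### 2.1 Notation Conventions

All alphabets are finite and logarithms are natural. The binary entropy function is $h$, the logistic function is $\sigma(t)=1/(1+e^{-t})$, and $[t]_+=\max\{t,0\}$. Vectors of length $n$ are in boldface. For a function $v(x,y)$ we write $v^n(\mathbf x,\mathbf y)=\prod_i v(x_i,y_i)$.

The channel is $W(y|x)$, and every output letter can be reached from some input. The metric is real valued, and $m(\mathbf x,\mathbf y)=\sum_i m(x_i,y_i)$. The letter $P$ denotes an input distribution, and $P>0$ means that it has full support. The letter $Q$ denotes a channel that vanishes wherever $W$ does, and $Q_Y$ is its output distribution under $P$. The conditional divergence $D(Q\|W|P)$ is continuous and bounded on the compact set of such pairs $(P,Q)$. The mutual information is $I(P,Q)$.

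A code is a list of $M$ words, with repetitions allowed. The message $J$ is uniform on $\{1,\ldots,M\}$, and $\mathbf Y$ is the channel output. A subscript $Q$ on a probability or an expectation means that the code is used over $Q$ in place of $W$.

### 2.2 Background and Preliminaries

#### 2.2.1 The Quantities of Interest

Let $P_c(\mathcal C)=\mathbf E\,P_\beta(J|\mathbf Y)$ and $P_e(\mathcal C)=1-P_c(\mathcal C)$. The capacity $C(\beta)$ is the supremum of the rates $R$ for which there are codes with $M\ge e^{nR}$ and $P_c\to1$. It is the boundary of the largest attainable ferromagnetic phase. The optimal exponents are

$$
E_c(R,\beta)=\lim_{n\to\infty}-\frac1n\ln\max P_c(\mathcal C),\qquad E(R,\beta)=\lim_{n\to\infty}-\frac1n\ln\min P_e(\mathcal C),
$$

where the extrema are over all codes of length $n$ with $M\ge e^{nR}$. A formula for an exponent includes the existence of the limit. Bounds refer to both the lower and the upper limit.

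Two elementary facts will be used repeatedly. First, let $\mathcal C_P$ consist of the $M_P$ codewords of composition $P$. Deleting codewords increases the posterior of the others, so

$$
P_c(\mathcal C)\le\sum_P\frac{M_P}{M}P_c(\mathcal C_P),\qquad P_e(\mathcal C)\ge\frac{M_P}{M}P_e(\mathcal C_P). \tag{2}
$$

Second, for a code of composition $P$ and an event $\mathcal F$ defined by $(J,\mathbf Y)$, the data processing inequality gives

$$
\Pr\nolimits_W(\mathcal F)\ge\exp\left\{-\frac{nD(Q\|W|P)+\ln2}{\Pr_Q(\mathcal F)}\right\}. \tag{3}
$$

#### 2.2.2 Random Coding

For a real $s$ and a function $a$ on the input alphabet, define

$$
v_{s,a}(x,y)=\frac{e^{sm(x,y)+a(x)}}{\sum_{x'}P(x')e^{sm(x',y)+a(x')}},
$$

$$
L_s(P,Q)=\max_a\sum_{x,y}P(x)Q(y|x)\ln v_{s,a}(x,y),\qquad \Lambda_\beta(P,Q)=\max_{0\le s\le\beta}L_s(P,Q).
$$

The sum is jointly concave in $(s,a)$ and linear in $Q$. Hence $L_s$ is concave in $s$, and $\Lambda_\beta$ is convex in $Q$. Also, $L_0=0$ and $L_s\le I(P,Q)$.

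For $P>0$, the maximizing $a$ is unique up to an additive constant, and it is characterized by

$$
\sum_yQ_Y(y)v_{s,a}(x,y)=1\quad\text{for all }x. \tag{4}
$$

We write $v_s$ for the resulting function, the pair $(P,Q)$ being understood. By (4), $|a(x)-a(x')|\le2|s|\max|m|$. Thus, for bounded $s$, we may confine $a$ to a fixed box. Consequently $L_s$ and $\Lambda_\beta$ are continuous, also at the boundary of the simplex.

Suppose that $Q$ has the form

$$
Q(y|x)=e^{\theta m(x,y)+b(x)+b'(y)}. \tag{5}
$$

Then (4) shows that $v_\theta(x,y)=Q(y|x)/Q_Y(y)$, and so $L_\theta(P,Q)=I(P,Q)$.

In a constant composition code the function $a$ cancels from (1), and therefore

$$
P_s(j|\mathbf y)=\frac{v_s^n(\mathbf x_j,\mathbf y)}{M\,S(\mathbf y)},\qquad S(\mathbf y)=\frac1M\sum_{k=1}^Mv_s^n(\mathbf x_k,\mathbf y). \tag{6}
$$

The quantity $S$ is a normalized partition function. Its average over codewords drawn from $P^n$ is one.

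The following achievability result is known [6], [7]. We include the short proof.

**Lemma 1.** *For any $W,m,\beta,P$ and $R$, there are constant composition codes with compositions tending to $P$, with $M=\lceil e^{nR}\rceil$ and $P_e\le e^{-n[E_r(R,\beta,P)-o(1)]}$, where*

$$
E_r(R,\beta,P)=\min_Q\left\{D(Q\|W|P)+[\Lambda_\beta(P,Q)-R]_+\right\}.
$$

*In particular, $C(\beta)\ge\Lambda_\beta(P,W)$.*

*Proof.* Draw the codewords independently and uniformly from the type class of $P_n$, where $P_n\to P$. Suppose that $\mathbf x$ is sent and that $\mathbf y$ has conditional type $Q$. Let $s$ and $a$ attain $\Lambda_\beta(P_n,Q)$. Since $s\le\beta$, the conditional error probability is at most

$$
\min\Big\{1,\ \sum_{k\ne J}v_{s,a}^n(\mathbf x_k,\mathbf y)/v_{s,a}^n(\mathbf x,\mathbf y)\Big\}.
$$

Each denominator equals $e^{n\Lambda_\beta(P_n,Q)}$. The uniform distribution on the type class is at most $(n+1)^{|\mathcal X|}P_n^n$, so each numerator has expectation at most $(n+1)^{|\mathcal X|}$. Sum over the conditional types and use continuity. ∎

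We put $E_r(R,\beta)=\max_PE_r(R,\beta,P)$.

#### 2.2.3 The Partition Function of an Arbitrary Code

Let $P>0$. We call $v$ a *smoothing* of $(P,Q)$ if there is an auxiliary channel $A(u|y)$ such that, for the chain $X\to Y\to U$ generated by $P$, $Q$ and $A$,

$$
P(x)v(x,y)=\sum_uA(u|y)\Pr\{X=x|U=u\}\quad\text{for all }x,y. \tag{7}
$$

In words, the decoder's single–letter posterior is obtained by degrading the output and then applying the true posterior.

**Lemma 2.** *If $v_s$ is a smoothing of $(P,Q)$, then $\mathbf E_Q[1/S(\mathbf Y)]\le1$ for every code.*

*Proof.* Let $Q(u|x)$ and $Q_U(u)$ be the conditional and marginal laws of $U$ in the above chain, and let $g(x,u)=Q(u|x)/Q_U(u)$. By (7), $v_s(x,y)=\sum_uA(u|y)g(x,u)$.

Pass $\mathbf Y$ through $A^n$ to obtain $\mathbf U$, and set

$$
G(\mathbf u)=\frac1M\sum_kg^n(\mathbf x_k,\mathbf u)=\frac{\Pr_Q\{\mathbf U=\mathbf u\}}{Q_U^n(\mathbf u)}.
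$$

Then $S(\mathbf Y)=\mathbf E_Q[G(\mathbf U)|\mathbf Y]$. By Jensen's inequality,

$$
\mathbf E_Q\frac1{S(\mathbf Y)}\le\mathbf E_Q\frac1{G(\mathbf U)}=\sum_{\mathbf u:\,G(\mathbf u)>0}Q_U^n(\mathbf u)\le1.\qquad∎
$$

#### 2.2.4 Binary Input Channels

Let $\mathcal X=\{0,1\}$, and define

$$
\Delta(y)=m(1,y)-m(0,y),\qquad\omega=\max_y\Delta(y)-\min_y\Delta(y),\qquad\mu=\sum_y[W(y|1)-W(y|0)]\Delta(y).
$$

Clearly $\mu\le\omega$. If $\mu\le0$, no positive rate is achievable even at zero temperature [9]. We consider two regimes.

* **(M)** *Matched metric.* The channel $W$ is strictly positive and has distinct rows, $m=\ln W$, and $0<\beta<\infty$.
* **(H)** *High temperature.* The channel and the metric are arbitrary with $\mu>0$, and $0<\beta\le\mu/(10\omega^2)$. Here we put $\tau=2\beta\omega^2/\mu\le1/5$.

For $P>0$, we have $P(1)v_{s,a}(1,y)=\sigma(t_y)$ and $P(0)v_{s,a}(0,y)=\sigma(-t_y)$, with $t_y=s\Delta(y)+\text{const}$. Since $\ln\sigma$ is 1–Lipschitz,

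$$
|\ln v_{s,a}(x,y)-\ln v_{s,a}(x,y')|\le\beta\omega\qquad(0\le s\le\beta). \tag{8}
$$

The next lemma, proved in Subsection A.1, supplies the smoothings that we need.

**Lemma 3.** *Let $P>0$.*

*(a) In regime (M), if $Q$ has the form (5) and $0\le s\le\theta$, then $v_s$ is a smoothing of $(P,Q)$.*

*(b) In regime (H), suppose that*

$$
e^{-\beta\omega}W(y|x)\le Q(y|x)\le e^{\beta\omega}W(y|x)\quad\text{for all }x,y. \tag{9}
$$

*Then $v_\beta$ is a smoothing of $(P,Q)$. Moreover, there is a function $\xi:\mathcal Y\to[-1,1]$ such that*

$$
v_\beta(x,y)=\sum_{y'}Q(y'|x)\,[1+\tau\xi(y)\xi(y')]. \tag{10}
$$

**Lemma 4.** *Let $P>0$. In regime (M), let $Q$ have the form (5) with $\theta\ge0$, and put $s=\min\{\beta,\theta\}$. In regime (H), let $Q$ satisfy (9), and put $s=\beta$. Then, for $\eta>0$, every code of composition $P$ with $\ln M\ge n[L_s(P,Q)+2\eta]$ satisfies*

$$
\mathbf E_QP_\beta(J|\mathbf Y)\le e^{-n\eta}+e^{-2n\eta^2/(\beta\omega)^2}.
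$$

*Proof.* Given $J$, the variable $\ln v_s^n(\mathbf x_J,\mathbf Y)$ is a sum of independent terms with total mean $nL_s(P,Q)$. By (8) and Hoeffding's inequality, the event $\mathcal G=\{v_s^n(\mathbf x_J,\mathbf Y)<Me^{-n\eta}\}$ fails with probability at most $e^{-2n\eta^2/(\beta\omega)^2}$.

If $s=\beta$, then by (6) and Lemmas 2 and 3, the contribution of $\mathcal G$ is at most $e^{-n\eta}\mathbf E_Q[1/S]\le e^{-n\eta}$.

If $s=\theta<\beta$, then $Q^n(\mathbf y|\mathbf x_j)<Me^{-n\eta}Q_Y^n(\mathbf y)$ on $\mathcal G$. The contribution of $\mathcal G$ is then at most $e^{-n\eta}\sum_{j,\mathbf y}Q_Y^n(\mathbf y)P_\beta(j|\mathbf y)=e^{-n\eta}$. ∎

A binary code whose composition does not have full support consists of identical words. It has $P_c=1/M$, and it satisfies all our converse bounds trivially. We disregard this case from now on.

**Remark 1.** Suppose that $W$ and $Q$ are additive noise channels over a finite abelian group, and that $m$ depends only on $y-x$. For the uniform $P$, the choice $a=0$ satisfies (4). Then (6) holds for every code, and the laws of $v_s^n(\mathbf x,\mathbf Y)$ and of $Q^n(\mathbf Y|\mathbf x)/W^n(\mathbf Y|\mathbf x)$ do not depend on $\mathbf x$. These are the only purposes for which the converse proofs use the composition. So in this case they apply to all codes, with $P$ uniform.

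## 3 The Phase Diagram of Optimal Codes

### 3.1 Binary Inputs

**Theorem 1.** *Let $s=\min\{\beta,1\}$ in regime (M), and $s=\beta$ in regime (H). Then*

$$
C(\beta)=\max_PL_s(P,W).
$$

*At every larger rate, $P_c$ tends to zero exponentially fast, uniformly over all codes.*

*Proof.* Lemma 1 gives achievability. Let $R\ge\max_PL_s(P,W)+3\eta$. In the first inequality of (2), the compositions with $M_P\le Me^{-n\eta}$ contribute at most $(n+1)e^{-n\eta}$. To each of the others apply Lemma 4 with $Q=W$, which in regime (M) has $\theta=1$. ∎

For the BSC with crossover probability $p<1/2$, put

$$
N_s=p^s+(1-p)^s,\qquad p_s=p^s/N_s.
$$

By Remark 1, $C(\beta)=\ln2-\beta h(p)-\ln N_\beta$ for $\beta\le1$. This is the ferromagnetic–paramagnetic boundary of the random code [2], [4].

Lemma 2 controls the free energy as well as the phase boundary.

**Corollary 1.** *Assume regime (M) with $\beta\le1$, or regime (H). Consider a code of composition $P>0$ and rate $R=\frac1n\ln M$, and let $\bar m=\sum_{x,y}P(x)W(y|x)m(x,y)$. Then*

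$$
0\le\frac1n\mathbf E\ln Z(\beta|\mathbf Y)-\big[\beta\bar m+R-L_\beta(P,W)\big]\le I(P,W)-\frac1nI(J;\mathbf Y).
$$

*Proof.* Take $Q=W$. By (6),

$$
\ln Z(\beta|\mathbf Y)=\beta m(\mathbf x_J,\mathbf Y)-\ln v_\beta^n(\mathbf x_J,\mathbf Y)+\ln M+\ln S(\mathbf Y).
$$

So the middle expression equals $\frac1n\mathbf E\ln S$. By Lemma 2, $\mathbf E\ln S\ge-\ln\mathbf E[1/S]\ge0$. By (4), $S$ has mean one under $Q_Y^n$. The variational formula for the divergence therefore gives $\mathbf E\ln S\le D(P_{\mathbf Y}\|Q_Y^n)=nI(P,W)-I(J;\mathbf Y)$. ∎

The expression in square brackets is the paramagnetic value for the random ensemble. Thus no code falls below it, and *every* sequence of codes whose mutual information per letter approaches $I(P,W)$ attains it.

### 3.2 Larger Input Alphabets

In this subsection the input alphabet is arbitrary. For $P>0$ and $Q=W$, define

$$
\Theta(x,x')=P(x)P(x')\sum_yW(y|x)v_\beta(x',y).
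$$

This is the joint law of an input letter and a letter drawn from the single–letter finite–temperature posterior. By (4), both of its marginals are $P$. If (7) holds, the two letters are conditionally i.i.d. given $U$, so the matrix $\Theta$ is symmetric and positive semidefinite. The next theorem shows that this property is necessary for the optimality of random coding. The construction is a product–space improvement in the sense of [9].

**Theorem 2.** *If $\Theta$ is not symmetric and positive semidefinite, then $C(\beta)>L_\beta(P,W)$.*

*Proof.* By hypothesis, there is a complex function $g$ for which $\zeta=g^*\Theta g\notin[0,\infty)$. Subtracting its $P$–mean from $g$ lowers $\zeta$ by the squared modulus of that mean, so we may assume that the mean is zero.

Choose $k\ge2$ with $\mathrm{Re}\,\zeta^k<0$. The quadratic forms of $\Theta^{\otimes k}$ at the real and imaginary parts of $g^{\otimes k}$ add up to $\mathrm{Re}\,\zeta^k$. One of these two parts, call it $\phi$, therefore satisfies $\phi^T\Theta^{\otimes k}\phi<0$.

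For small $\epsilon>0$, $P'=P^k(1+\epsilon\phi)$ is a distribution on $\mathcal X^k$, all of whose single–letter marginals are $P$. Put

$$
\psi(\mathbf y)=\sum_{\mathbf x}P^k(\mathbf x)\phi(\mathbf x)v_\beta^k(\mathbf x,\mathbf y).
$$

In the definition of $L_\beta(P',W^k)$, use the function $\sum_ia(x_i)$, where $a$ is optimal for $(P,W)$. With $\mathbf Y$ the output of $W^k$ under $P'$, we get

$$
L_\beta(P',W^k)\ge kL_\beta(P,W)-\mathbf E\ln[1+\epsilon\psi(\mathbf Y)]\ge kL_\beta(P,W)-\epsilon\,\mathbf E\psi(\mathbf Y).
$$

By (4), $\mathbf E\psi(\mathbf Y)=\epsilon\,\phi^T\Theta^{\otimes k}\phi<0$. Now apply Lemma 1 to $W^k$. ∎

**Corollary 2.** *Let $W$ be an additive noise channel over $\mathbb Z_3$ with positive noise probabilities $w_0,w_1,w_2$. Let $m=\ln W$ and $0<\beta<1$. The rate $L_\beta(P,W)$ of the uniform ensemble equals $C(\beta)$ if and only if two of the $w_z$ are equal. If they are all distinct, then $C(\beta)>\max_P\Lambda_\beta(P,W)$ for all $\beta<1$ close enough to one.*

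*Proof.* For uniform $P$ we have $v_\beta(x,y)=3\tilde w_{y-x}$, where $\tilde w$ is the distribution proportional to $w^\beta$.

If $w$ takes at most two values, then $\tilde w=(1-e)w+e/3$ for some $e\in[0,1]$. Erasing the output with probability $e$ gives (7). The converse follows as in Lemma 4, by Remark 1.

In general, $\Theta(1,0)-\Theta(0,1)$ is a nonzero multiple of the signed area of the triangle with vertices $(w_z,w_z^\beta)$. For distinct $w_z$ this area is nonzero, by strict concavity, and Theorem 2 applies.

For the last assertion, note that $\Lambda_\beta(P,W)=L_\beta(P,W)$ for $\beta\le1$, since $L_s(P,W)$ is concave in $s$ and is maximal at $s=1$. As $\beta\to1$, the maximizers of $L_\beta(\cdot,W)$ tend to the uniform distribution, which is the only one that achieves the Shannon capacity.

By the implicit function theorem, $\Theta(1,0)-\Theta(0,1)$ is a smooth function of $(P,\beta)$ for $P>0$. It vanishes identically at $\beta=1$. At the uniform $P$, its $\beta$–derivative there is a nonzero multiple of the area of the triangle with vertices $(w_z,w_z\ln w_z)$, which is nonzero. So it does not vanish when $P$ is near uniform and $\beta<1$ is near one. Apply Theorem 2 to a maximizing $P$. ∎

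## 4 The Correct Decoding Exponent

We return to binary inputs. For $0\le\lambda\le1$, let

$$
F(\lambda)=\min_{P,Q}\left\{D(Q\|W|P)-\lambda\Lambda_\beta(P,Q)\right\}.
$$

**Theorem 3.** *In regimes (M) and (H), for every $R>0$,*

$$
E_c(R,\beta)=\max_{0\le\lambda\le1}[\lambda R+F(\lambda)].
$$

*Proof. Converse.* Fix $\lambda\in(0,1]$. Let $s=\min\{\beta,1/(1-\lambda)\}$ in regime (M), and $s=\beta$ in regime (H). For every code,

$$
P_c\le\mathbf E\big[P_s(J|\mathbf Y)^\lambda\big]. \tag{11}
$$

This is clear when $s=\beta$. Otherwise $s=1+\lambda s$, and (11) is Arimoto's inequality [20]:

$$
P_c\le\frac1M\sum_{\mathbf y}\max_jW^n(\mathbf y|\mathbf x_j)\le\frac1M\sum_{\mathbf y}Z(s|\mathbf y)^{1-\lambda}=\mathbf E\big[P_s(J|\mathbf Y)^\lambda\big].
$$

Consider first a code of composition $P>0$. Choose $Q$ and $a$ that jointly minimize

$$
D(Q\|W|P)-\lambda\sum_{x,y}P(x)Q(y|x)\ln v_{s,a}(x,y).
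$$

The minimum value $F_P$ is at least $F(\lambda)$. Optimality of $a$ means that $v_{s,a}$ is the function $v_s$ of the pair $(P,Q)$. Optimality of $Q$ means that

$$
Q(y|x)=\frac{W(y|x)v_s(x,y)^\lambda}{c(x)},\qquad F_P=-\sum_xP(x)\ln c(x),
$$

where $c(x)$ is the normalizing constant.

In regime (M), this $Q$ has the form (5) with $\theta=1+\lambda s\ge s$. In regime (H), it satisfies (9), by (8). In both cases $v_s$ is a smoothing of $(P,Q)$. Now (6), Jensen's inequality and Lemma 2 give

$$
\mathbf E\big[P_s(J|\mathbf Y)^\lambda\big]=M^{-\lambda}e^{-nF_P}\,\mathbf E_Q\big[S(\mathbf Y)^{-\lambda}\big]\le M^{-\lambda}e^{-nF(\lambda)}.
$$

For a general code, (2) and $M_P^{1-\lambda}\le M^{1-\lambda}$ yield

$$
P_c\le(n+1)M^{-\lambda}e^{-nF(\lambda)}.
$$

Since $F(0)=0$, this bound also holds for $\lambda=0$.

*Direct part.* Fix $(P,Q)$ and $\eta>0$. Lemma 1, applied to the channel $Q$, gives codes of rate at least $\Lambda_\beta(P,Q)-\eta$ for which $\Pr_Q\{P_\beta(J|\mathbf Y)\ge1/2\}\to1$. (A single word suffices if this rate is not positive.) By (3), over $W$ they have $P_c\ge e^{-n[D(Q\|W|P)+o(1)]}$.

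For a Cartesian product of codes the posterior factorizes, so the values of $P_c$ multiply. Repeating every codeword $N$ times divides $P_c$ by $N$. Let $\mathcal A$ be the convex hull of the compact set of pairs $(\Lambda_\beta(P,Q),D(Q\|W|P))$. These two operations show that

$$
E_c(R,\beta)\le\min_{(R',E')\in\mathcal A}\ \max_{0\le\lambda\le1}[E'+\lambda(R-R')].
$$

By the minimax theorem, the right–hand side equals $\max_\lambda[\lambda R+F(\lambda)]$. ∎

For the BSC, define

$$
E_0(\rho,s)=\rho\ln2-\ln N_{1-\rho s}-\rho\ln N_s,\qquad s_\rho=\min\{\beta,1/(1+\rho)\}.
$$

Taking $P$ uniform and $Q$ a BSC with crossover probability $p_{1+\lambda s}$ in the above proof, and using Remark 1, we obtain

$$
E_c(R,\beta)=\max_{-1\le\rho\le0}[E_0(\rho,s_\rho)-\rho R]. \tag{12}
$$

When $s_\rho<\beta$ at the maximizer, (12) does not depend on the temperature. It is then the exponent of Arimoto [20] and Dueck and Körner [21], which [4] associates with the glassy phase. When $s_\rho=\beta$, it is governed by the paramagnetic free energy at the actual temperature.

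## 5 The Error Exponent

### 5.1 High Rates

For $\rho\ge0$, let

$$
G(\rho,P)=\min_Q\{D(Q\|W|P)+\rho\Lambda_\beta(P,Q)\},\qquad G(\rho)=\max_PG(\rho,P).
$$

By the minimax theorem, $E_r(R,\beta)=\max_{0\le\rho\le1}[G(\rho)-\rho R]$. Define

$$
E_{sp}(R,\beta)=\sup_{\rho\ge0}[G(\rho)-\rho R].
$$

Let $R_{cr}(\beta)$ be the infimum of the rates at which this supremum is attained in $[0,1]$. The two exponents coincide for $R>R_{cr}(\beta)$.

**Lemma 5.** *For $P>0$, the minimizer in $G(\rho,P)$ is unique and has the form*

$$
Q(y|x)=W(y|x)v_s(x,y)^{-\rho}/c(x),
$$

*where $s$ attains $\Lambda_\beta(P,Q)$ and $v_s$ belongs to the pair $(P,Q)$.*

*Proof.* The case $\rho=0$ is clear. Otherwise, the function $D(Q\|W|P)+\rho\sum PQ\ln v_{s,a}$ is strictly convex in $Q$ and concave in $(s,a)$, on compact convex sets. It therefore has a saddle point. Minimizing over $Q$ at the saddle value of $(s,a)$ gives the stated form. ∎

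**Theorem 4.** *In regime (M), $E_r(R,\beta)\le E(R,\beta)\le E_{sp}(R,\beta)$ for all $R>0$, and $R_{cr}(\beta)<C(\beta)$.*

*Proof.* The lower bound is Lemma 1. For the upper bound, fix $\eta<R/3$. A code with $M\ge e^{nR}$ has a subcode of some composition $P$ and size at least $M/(n+1)\ge e^{n(R-\eta)}$.

Let $Q$ minimize $D(Q\|W|P)$ subject to $\Lambda_\beta(P,Q)\le R-3\eta$. A channel with identical rows has $\Lambda_\beta=0$, so Lagrange duality applies. Thus $Q$ is the minimizer in $G(\rho,P)$ for some $\rho\ge0$, and $D(Q\|W|P)\le E_{sp}(R-3\eta,\beta)$.

By Lemma 5, $Q$ has the form (5) with $\theta=1-\rho s$. We claim that $\theta\ge0$. If $\theta<0$, then $L_\theta(P,Q)=I(P,Q)>0=L_0(P,Q)$. By concavity, $L_t(P,Q)<0$ for all $t>0$. This forces $s=0$ and hence $\theta=1$, a contradiction.

Lemma 4 now shows that, for the subcode, $\Pr_Q\{P_\beta(J|\mathbf Y)\le1/2\}\to1$, uniformly in $P$. By (2) and (3), $E(R,\beta)\le E_{sp}(R-3\eta,\beta)$. Let $\eta\to0$, using the fact that $E_{sp}$ is convex and finite for $R>0$.

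It remains to bound the critical rate. The function $G(\cdot,P)$ is concave and vanishes at zero, so $G(\rho)\le\rho G(1)$ for $\rho\ge1$. Hence $R_{cr}(\beta)\le G(1)$.

Next, $G(1,P)\le\Lambda_\beta(P,W)\le C(\beta)$. If the first inequality is an equality, then $W$ itself is the minimizer. By Lemma 5 and (4), this gives $v_s\equiv1$ and $\Lambda_\beta(P,W)=0$. Finally, $C(\beta)\ge\min\{\beta,1\}\max_PI(P,W)>0$, by the concavity of $L_s$. Therefore $G(1)<C(\beta)$. ∎

### 5.2 Below the Critical Rate

Below the critical rate, the correct codeword dominates $S(\mathbf Y)$ even on the outputs that are responsible for the errors. Lemma 2 is then not enough, and we need a lower bound on the contribution of the incorrect codewords alone,

$$
S_e(j,\mathbf y)=\frac1M\sum_{k\ne j}v_\beta^n(\mathbf x_k,\mathbf y).
$$

For $0<\tau<1$, define

$$
r(\tau)=h\left(\frac{1-\sqrt{1-\tau^2}}2\right).
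$$

This is the first linear programming bound [17] at relative distance $(1-\tau)/2$. For $K\subseteq\{1,\ldots,n\}$ and $\mathbf z\in\{\pm1\}^n$, let $\chi_K(\mathbf z)=\prod_{i\in K}z_i$. The following lemma is proved in Subsection A.2.

**Lemma 6.** *Fix $\tau\in(0,1)$ and $\eta>0$. For all large $n$, there is a function $f=\sum_K\hat f(K)\chi_K$ on $\{\pm1\}^n$ such that $\hat f\ge0$, $\hat f(\emptyset)\ge1$, and, for every $\mathbf z$,*

$$
|f(\mathbf z)|\le e^{n[r(\tau)+\eta]},\qquad f(\mathbf z)\le e^{n\eta}\prod_{i=1}^n(1+\tau z_i).
$$

**Lemma 7.** *Suppose that (10) holds with $\tau\in(0,1)$ and $|\xi|\le1$. For $n\ge n_0(\tau,\eta)$, every code with $M\ge e^{n[r(\tau)+2\eta]}$ satisfies*

$$
\Pr\nolimits_Q\{S_e(J,\mathbf Y)<e^{-2n\eta}\}\le\sqrt2\,e^{-n\eta/2}.
$$

*Proof.* Let $B$ be the indicator of the event in question, and let $b=\mathbf E_QB$. Given $(J,\mathbf Y)$, draw independent signs $\Xi_1,\ldots,\Xi_n$ with means $\xi(Y_1),\ldots,\xi(Y_n)$. Let $(J',\mathbf Y',\boldsymbol\Xi',B')$ be an independent copy of all these variables, and let $\boldsymbol\Xi\boldsymbol\Xi'$ be the componentwise product. Since $\hat f\ge0$,

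$$
\mathbf E_Q[BB'f(\boldsymbol\Xi\boldsymbol\Xi')]=\sum_K\hat f(K)\big(\mathbf E_Q[B\chi_K(\boldsymbol\Xi)]\big)^2\ge b^2. \tag{13}
$$

We bound the left–hand side from above. The event $J=J'$ has probability $1/M$, so it contributes at most $e^{n[r(\tau)+\eta]}/M\le e^{-n\eta}$.

On the event $J\ne J'$, replace $f$ by its nonnegative majorant from Lemma 6, and then drop the factor $B'$. By (10),

$$
\mathbf E_Q\Big[\prod_i(1+\tau\Xi_i\Xi_i')\ \Big|\ J,\mathbf Y,J'=k\Big]=v_\beta^n(\mathbf x_k,\mathbf Y).
$$

So this event contributes at most

$$
e^{n\eta}\,\mathbf E_Q[B\,S_e(J,\mathbf Y)]\le e^{-n\eta},
$$

by the definition of $B$. Together with (13), this gives $b^2\le2e^{-n\eta}$. ∎

**Theorem 5.** *In regime (H), with $\tau=2\beta\omega^2/\mu$,*

$$
E(R,\beta)=E_r(R,\beta)\qquad\text{for all }R>r(\tau).
$$

*Moreover, $C(\beta)\ge\beta\mu/5$, whereas $r(\tau)=O(\beta^2\ln(1/\beta))$ as $\beta\to0$.*

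*Proof.* In view of Lemma 1, we need only the converse. Let $R\ge r(\tau)+3\eta$. As before, pass to a subcode of some composition $P$ and size $M'\ge M/(n+1)\ge e^{n(R-\eta)}$.

Let $Q$ attain $E_r(R,\beta,P)$. By the minimax theorem, $Q$ is the minimizer in $G(\rho,P)$ for some $\rho\in[0,1]$. By Lemma 5 and (8), it satisfies (9). Lemma 3(b) then gives (10) for the function $v_\beta$ of the pair $(P,Q)$.

Use the subcode over $Q$. By Lemma 7 and Hoeffding's inequality, with probability tending to one uniformly in $P$,

$$
S_e(J,\mathbf Y)\ge e^{-2n\eta}\quad\text{and}\quad v_\beta^n(\mathbf x_J,\mathbf Y)\le e^{n[L_\beta(P,Q)+\eta]}.
$$

On this event,

$$
1-P_\beta(J|\mathbf Y)=\frac{M'S_e}{v_\beta^n+M'S_e}\ge\frac12\min\Big\{1,\frac{M'S_e}{v_\beta^n}\Big\}\ge\frac12e^{-n[L_\beta(P,Q)-R+4\eta]_+}.
$$

By (2), (3) and $L_\beta\le\Lambda_\beta$, the original code satisfies

$$
-\frac1n\ln P_e\le D(Q\|W|P)+[\Lambda_\beta(P,Q)-R]_++4\eta+o(1)\le E_r(R,\beta)+4\eta+o(1).
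$$

Let $\eta\to0$.

To bound the capacity, take $P$ uniform and choose $a$ so that $|t_y|\le\beta\omega/2$ for all $y$. Then $\ln v_{\beta,a}(x,y)=\pm t_y/2-\ln\cosh(t_y/2)$, with the plus sign for $x=1$. Hence

$$
C(\beta)\ge\frac{\beta\mu}4-\frac{\beta^2\omega^2}{32}\ge\frac{\beta\mu}5.
$$

Finally, $r(\tau)\le h(\tau^2/2)$. ∎

For the BSC with the matched metric, Remark 1 and Theorem 4 give

$$
E(R,\beta)=\max_{0\le\rho\le1}[E_0(\rho,s_\rho)-\rho R] \tag{14}
$$

above the critical rate. Thus (12) and (14) are the two sides of a single formula.

For $\beta<1/2$, the channel $Q$ that corresponds to $\rho=1$ is a BSC with crossover probability $p_{1-\beta}$. Then (10) holds with $\xi=\pm1$ and

$$
\tau=\frac{1-2p_\beta}{1-2p_{1-\beta}}<1.
$$

The proof of Theorem 5, with this value of $\tau$, shows that (14) holds for all $R>\min\{r(\tau),R_{cr}(\beta)\}$. For example, if $p=0.1$ and $T=10$, then $C(\beta)\approx0.0819$, $R_{cr}(\beta)\approx0.0771$ and $r(\tau)\approx0.0328$ nats.

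Some range of low rates has to be excluded. For a linear code with $A_d$ words of weight $d$,

$$
P_e\le\sum_{d\ge1}A_d\gamma_\beta^d,\qquad\gamma_\beta=N_\beta N_{1-\beta}-1.
$$

For codes with the Gilbert–Varshamov distance spectrum, this expurgated bound (cf. [7]) has a larger exponent than (14) whenever $R<\ln2-h(\gamma_\beta/(1+\gamma_\beta))$. The latter rate is of order $\beta^2$. So for the BSC, the threshold in Theorem 5 is optimal up to a factor of order $\ln(1/\beta)$.

## Appendix

### A.1 Proof of Lemma 3

Let $\alpha=P(1)$ and $\tilde\pi(y)=\alpha v_s(1,y)$. By (4), $\tilde\pi$ has mean $\alpha$ under $Q_Y$. It suffices to verify (7) for $x=1$, since both sides sum to one over $x$.

**Part (a).** The true posterior of $X=1$ has the form $\pi(y)=\sigma(\theta\Delta(y)+c_1)$, and it also has mean $\alpha$. Similarly, $\tilde\pi(y)=\sigma(s\Delta(y)+c_2)$. If $s=\theta$, equality of the means forces $c_1=c_2$, and we take $U=Y$.

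Let $s<\theta$. The lines $\theta t+c_1$ and $st+c_2$ meet at a point. Let $\pi^*$ be the value of $\sigma$ at their common height. Since $0\le s<\theta$, each $\tilde\pi(y)$ lies between $\pi^*$ and $\pi(y)$. So we can write

$$
\tilde\pi(y)=[1-e(y)]\pi(y)+e(y)\pi^*,\qquad0\le e(y)\le1.
$$

Let $U$ be an erasure symbol with probability $e(Y)$, and let $U=Y$ otherwise. Given an unerased $U=y$, the posterior of $X=1$ is $\pi(y)$. Given an erasure, it is $\mathbf E[e\pi]/\mathbf E[e]$. This equals $\pi^*$, because

$$
\mathbf E[e(\pi-\pi^*)]=\mathbf E[\pi-\tilde\pi]=0.
$$

This proves (7).

**Part (b).** Here $s=\beta$. Put $\kappa=\beta\omega$, so that $\kappa\le0.1$ and $\kappa^2\le\beta\mu/10$. In this range,

$$
e^\kappa-1\le1.06\kappa,\qquad e^\kappa-1-\kappa\le0.52\kappa^2.
$$

Let $\psi=\tilde\pi-\alpha$, and let $\mathbf E_x$ denote expectation under $Q(\cdot|x)$. Write $\tilde\pi(y)=\sigma(t_y)$ and $\alpha=\sigma(t_0)$. Since $\alpha$ is an average of the values $\tilde\pi(y)$, we have $|t_y-t_0|\le\kappa$ for all $y$.

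Now $\sigma'(t_0)=\alpha(1-\alpha)$, and $\ln\sigma'$ is 1–Lipschitz. Integrating $\sigma'$ from $t_0$ to $t_y$ gives

$$
|\psi(y)|\le1.06\,\kappa\,\alpha(1-\alpha),\qquad\big|\psi(y)-\alpha(1-\alpha)(t_y-t_0)\big|\le0.52\,\kappa^2\alpha(1-\alpha).
$$

By (9), each row of $Q$ is within $1.06\kappa$ of the corresponding row of $W$ in the $\ell_1$ norm. Hence $\mathbf E_1\Delta-\mathbf E_0\Delta\ge\mu-1.06\kappa\omega$. Since $t_y=\beta\Delta(y)+\text{const}$, the number $\gamma=\mathbf E_1\psi-\mathbf E_0\psi$ satisfies

$$
\gamma\ge\alpha(1-\alpha)(\beta\mu-2.1\kappa^2)\ge0.79\,\alpha(1-\alpha)\beta\mu.
$$

As $\psi$ has mean zero under $Q_Y$, we have $\mathbf E_1\psi=(1-\alpha)\gamma$ and $\mathbf E_0\psi=-\alpha\gamma$. Also, $v_\beta(1,y)=1+\psi(y)/\alpha$ and $v_\beta(0,y)=1-\psi(y)/(1-\alpha)$. Therefore

$$
v_\beta(x,y)=1+\frac{\psi(y)\,\mathbf E_x\psi}{\alpha(1-\alpha)\gamma}.
$$

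This is (10) with $\xi=\psi/\sqrt{\tau\alpha(1-\alpha)\gamma}$, and

$$
\xi^2\le\frac{1.06^2\kappa^2}{0.79\,\tau\beta\mu}=\frac{1.06^2}{1.58}<1.
$$

Finally, let $A(u|y)=[1+u\sqrt\tau\,\xi(y)]/2$ for $u=\pm1$. Then $U$ is uniform, and $\Pr\{X=x|U=u\}=P(x)[1+u\sqrt\tau\,\mathbf E_x\xi]$. Averaging over $A(u|y)$ gives (7). ∎

### A.2 Proof of Lemma 6

The function is that of [17], [18]. Besides its usual properties, we need a pointwise majorant.

Let $\delta=(1-\sqrt{1-\tau^2})/2$, so that $2\sqrt{\delta(1-\delta)}=\tau$, and let $t=\lfloor\delta n\rfloor$. Consider the graph on the sets $K$ with $|K|\le t$, in which two sets are adjacent if they differ in one element. Let $\nu$ be its largest eigenvalue, and let $\varphi$ be the corresponding nonnegative unit eigenvector. By the Perron–Frobenius theorem and symmetry, $\varphi(K)$ depends only on $|K|$.

In the orthonormal basis of level indicators, the adjacency matrix is tridiagonal, with entries $\sqrt{j(n-j+1)}$. A test vector that is constant on the top $\lfloor\sqrt n\rfloor$ levels shows that $\nu\ge n\tau-o(n)$. Define

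$$
\Phi=\sum_K\varphi(K)\chi_K,\qquad f(\mathbf z)=\Big(\sum_iz_i-\nu+1\Big)\Phi(\mathbf z)^2.
$$

Multiplication by $\sum_iz_i$ acts on the Fourier coefficients as the adjacency matrix of the cube. Hence the coefficients of $(\sum_iz_i-\nu+1)\Phi$ are at least those of $\Phi$. It follows that $\hat f\ge0$ and $\hat f(\emptyset)\ge\sum_K\varphi(K)^2=1$. Furthermore, by the Cauchy–Schwarz inequality,

$$
|f(\mathbf z)|\le f(1,\ldots,1)\le(n+1)\sum_{j\le t}\binom nj\le(n+1)e^{nr(\tau)}.
$$

It remains to prove the majorant. Let $e_j(\mathbf z)$ be the $j$–th elementary symmetric polynomial. Since $\varphi$ is a unit vector that is constant on levels,

$$
\Phi(\mathbf z)^2\le\sum_{j\le t}e_j(\mathbf z)^2\Big/\binom nj.
$$

For $1\le j\le t$, apply Cauchy's estimate to $\prod_i(1+\zeta z_i)=\sum_j\zeta^je_j(\mathbf z)$ on the circle of radius $\varrho=\sqrt{j/(n-j)}$. On this circle,

$$
|1+\zeta z_i|^2=(1+\varrho^2)(1+cz_i),\qquad|c|\le\frac{2\varrho}{1+\varrho^2}\le\tau,
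$$

where $c$ depends only on $\zeta$. Also, $\varrho^{-2j}(1+\varrho^2)^n=e^{nh(j/n)}\le(n+1)\binom nj$. The term $j=0$ equals one, which corresponds to $c=0$. Thus

$$
\Phi(\mathbf z)^2\le(n+1)^2\max_{|c|\le\tau}\prod_i(1+cz_i).
$$

Let $\bar z=\frac1n\sum_iz_i$. If $f(\mathbf z)\le0$, there is nothing to prove. Otherwise $\bar z\ge\tau-\epsilon_n$, where $\epsilon_n\ge0$ tends to zero and does not depend on $\mathbf z$. The derivative of $\frac1n\sum_i\ln(1+cz_i)$ with respect to $c$ is $(\bar z-c)/(1-c^2)$, which is at least $-\epsilon_n/(1-\tau^2)$ for $|c|\le\tau$. Therefore

$$
f(\mathbf z)\le(n+1)^3e^{2n\epsilon_n/(1-\tau^2)}\prod_i(1+\tau z_i),
$$

which proves the lemma for large $n$. ∎
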